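\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\title{The exact range of identifiability of an X-rank\\ decomposition of polynomial maps}
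\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider decompositions of a polynomial map $\CC^m\to\CC^n$ of degree $d$ into $r$ terms, each the product of a vector and a univariate polynomial in a linear form. Comon, Qi and Usevich gave a sufficient condition for such a decomposition to be generically unique when $d\ge3$. We give a necessary and sufficient condition for all $m\ge2$, $n\ge1$, $d\ge3$ and $r$. For $m\ge3$ it consists of three explicit inequalities, with the single exception $(m,n,d,r)=(3,3,3,8)$. For $m=2$ a different formula holds. The main tool is a degeneration of the Veronese scroll to a scroll over an elliptic curve.
\end{abstract}

\section{Introduction: decoupled polynomial maps}

\subsection{Notation}
We work over $\CC$ and put $V=\CC^m$, $W=\CC^n$, where $m\ge2$ and $n\ge1$. The degree $d$ is at least $3$, and
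\[
e=m+d-2,\qquad N=\binom{m+d}{d}-1,\qquad N_d=\binom{m+d-1}{d}.
\]
A property holds for \emph{general} points if it holds on a dense Zariski open set. We write $\langle Z\rangle$ for the vector space spanned by $Z$, and $\hom$ for $\dim\Hom$.

\subsection{Model and examples}
A \emph{decoupled representation} \cite{DIS} of a polynomial map $f:\CC^m\to\CC^n$ is an expression
\begin{equation}\label{eq:model}
f(u)=\sum_{i=1}^r w_i\,g_i(v_i^\top u),\qquad w_i\in W,\quad v_i\in V,\quad g_i(t)=\gamma_{1,i}t+\dots+\gamma_{d,i}t^d.
\end{equation}
The model is \emph{$r$-identifiable} if, for general parameters, every representation of $f$ with at most $r$ terms has the same summands up to order. Clearly $r$-identifiability implies $(r-1)$-identifiability. There are two elementary obstructions.

\begin{example}[parameter count]\label{ex:count}
A summand depends on $n+e$ parameters and $f$ has $nN$ coefficients. So identifiability requires $r(n+e)\le nN$.
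\end{example}

\begin{example}[linear terms, \cite{CQU}]\label{ex:linear}
If $r>mn$, the matrices $w_iv_i^\top$ are linearly dependent, and the $\gamma_{1,i}$ can be varied without changing $f$. So identifiability requires $r\le mn$.
\end{example}

\subsection{Goals and previous works}
Our goal is to decide exactly when \eqref{eq:model} is identifiable. The closest work is that of Comon, Qi and Usevich \cite[\S5.1]{CQU}. They interpreted \eqref{eq:model} as an $X$-rank decomposition and proved identifiability up to a bound that is at most
\begin{equation}\label{eq:CQU}
n\cdot\min\Big(m,\ \Big\lceil\frac{N_d}{m+n-1}\Big\rceil-1\Big).
\end{equation}
Their bound reaches $mn$ when $d$ is large compared with $m$ and $n$, but it vanishes for $n>N_d-m$. It is still the reference in recent work on decoupling \cite{DUDI}.

General tools have improved since then. Massarenti and Mella \cite{MM} deduce $r$-identifiability from generic finiteness for $r+1$ terms, provided the Gauss map is nondegenerate. Large non-defective ranges were obtained by Taveira Blomenhofer and Casarotti \cite{BC} for invariant varieties in irreducible representations, and by Abo, Brambilla, Galuppi and Oneto \cite{ABGO} for Segre--Veronese varieties. For instance, \cite{BC,MM} applied to the top-degree part of $f$ give identifiability when $r\le mn$ and $r+1\le nN_d/(m+n-1)-(m+n-1)$. However, the top-degree part alone cannot determine more than $nN_d/(m+n-1)$ terms. For $m=n=5$ and $d=3$ this limit is $19$, and \eqref{eq:CQU} is $15$. We will see that the true threshold is $24$.

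\subsection{Contribution and structure of this paper}
Theorem~\ref{thm:main} lists all identifiable $(m,n,d,r)$ with $d\ge3$. This includes the last subgeneric ranks and the cases $r(n+e)=nN$, where the criterion of \cite{MM} does not apply. The proof uses no computer calculation. As in the theorem of \cite{CQU}, the degree $d=2$ is excluded. We also do not treat the variants of \eqref{eq:model} with other sets of exponents.

Several ideas are borrowed. Contact loci come from Chiantini and Ciliberto \cite{CC02,CC06}. The splitting of $W$ into blocks and the treatment of large $n$ follow Bocci, Chiantini and Ottaviani \cite{BCO}. The link between secant varieties and elementary transformations of bundles on curves is taken from Choe and Hitching \cite{CH}. The dimension count in \S\ref{sec:count} is modelled on Schofield's count for quiver representations \cite{Sch}. The rescaling in \S\ref{sec:perfect} is a variant of the tangential degeneration of Ciliberto and Russo \cite{CR}.

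Section~\ref{sec:scroll} sets up the geometry and a criterion for uniqueness. Section~\ref{sec:curves} describes the degeneration. The main results are stated in Section~\ref{sec:main}, and the proofs are collected in Section~\ref{sec:proofs}. The appendix recalls the facts (E1)--(E5) on vector bundles that we use.

\section{Veronese scrolls and identifiability}\label{sec:scroll}

\subsection{The X-rank formulation}
Let $A=\bigoplus_{k=1}^dS^kV$, so that $\dim A=N$. The \emph{Veronese scroll} $X\subset\PP A$ consists of the points $[\gamma_1v,\dots,\gamma_dv^d]$. It is the projective bundle of $\cO(1)\oplus\dots\oplus\cO(d)$ over $\PP V$, and has dimension $e$. Let $L=\cO_X(1)$ and let $h$ be the pull-back of $\cO_{\PP V}(1)$. Elements of $A^*=H^0(L)$ are written $F=\sum_k\gamma_kF_k(v)$, with $F_k$ a form of degree $k$.

Let $\hY\subset W\otimes A$ be the cone over $Y=\PP W\times X$. The summands of \eqref{eq:model} are points $y_i=w_i\otimes x_i$ of $\hY$. We use the same letter $x_i$ for the corresponding point of $X$. Identifiability says that the general fibre of
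\[
\Phi:\hY^{\,r}\to W\otimes A,\qquad (y_i)\mapsto y_1+\dots+y_r,
\]
is one orbit of the symmetric group. The closure of the image is the secant variety $\sigma_r$. Throughout,
\[
c=N-r,\qquad \mu=c/e,\qquad \chi=nN-r(n+e)=nc-re.
\]
The space of tuples is irreducible and stable under permutations. Hence a constructible property that holds for some index $i$ of a general tuple holds for every index, and likewise for subsets of indices of a fixed size. We refer to this as \emph{symmetry}.

Suppose that $Z=\{x_1,\dots,x_r\}$ is linearly independent. Let $H\subset A^*$ be the $c$-dimensional space of sections vanishing on $Z$, and let $\partial_i:H\to T_i^*=T_{x_i}^*X$ be the differential at $x_i$. The annihilator of the image of $d\Phi$ is
\begin{equation}\label{eq:K}
K=\{\phi\in\Hom(W,H):\ \partial_i\phi(w_i)=0,\ i=1,\dots,r\}.
\end{equation}
It consists of the hyperplane sections of $Y$ that are singular at all $y_i$. We have $\dim K\ge\chi$, with equality if and only if $d\Phi$ is injective. Near a tuple where equality holds, the spaces $K$ form a vector bundle.

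\subsection{Sufficient conditions for generic uniqueness}
\begin{lemma}[trisecant lemma, see \cite{CC02}]\label{lem:tri}
Let $S$ be an irreducible nondegenerate projective variety. The span of $r\le\codim S$ general points of $S$ meets $S$ only in these points. The span of $\codim S+1$ general points meets $S$ in exactly $\deg S$ points.
\end{lemma}

Let $y=(y_i)$ be general and $f=\Phi(y)$. The closure $\Pi$ of the fibre through $f$ of the Gauss map of $\sigma_r$ is a linear space \cite{Zak}. Let $G$ be the germ at $y$ of $\Phi^{-1}(\Pi)$. It is smooth and maps onto a neighbourhood of $f$ in $\Pi$. By Terracini's lemma, $G$ consists of the tuples near $y$ with the same space $K$. It is stable under small rescalings of the summands, so each summand of a tuple in $G$ lies in $\Pi$.

\begin{lemma}\label{lem:crit}
Let $r\le mn$ and $c>e$. The model is $r$-identifiable if one of the following holds along $G$.
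\begin{enumerate}
\item The points $x_i\in X$ are constant. This is the case if
\begin{equation}\label{eq:span}
\sum_{\phi\in K}\partial_i\phi(W)=T_i^*\quad\text{for all }i.
\end{equation}
\item The points $([w_i],[v_i])\in\PP W\times\PP V$ are constant.
\item The points $[v_i]\in\PP V$ are constant, and $r\le N_d-m$.
\end{enumerate}
\end{lemma}

\begin{definition}
Fix $r<N$. A pair $(n',r')$ with $r'\le r$ is \emph{free} if, for general $Z$ and general $w_1,\dots,w_{r'}\in\CC^{n'}$, the map
\[
\Hom(\CC^{n'},H)\to T_1^*\oplus\dots\oplus T_{r'}^*,\qquad\phi\mapsto(\partial_i\phi(w_i))_i,
\]
is onto.
\end{definition}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $r\ge m$ and $c\ge me$, then $(1,m)$ is free.
\item If there are free pairs $(n_l,r_l)$ with $\sum n_l=n$ and $\sum r_l>r$, then \eqref{eq:span} holds.
\end{enumerate}
\end{lemma}

Both lemmas are proved in \S\ref{sec:basic}.

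\section{Scrolls over curves}\label{sec:curves}

\subsection{Elementary transformations}\label{sec:dict}
Let $\cE$ be a bundle of rank $e$ on a smooth projective curve $C$, and let $\PP(\cE)$ be the scroll of its one-dimensional quotients. Take points $z_1,\dots,z_p\in\PP(\cE)$ over distinct points $s_1,\dots,s_p\in C$. Let $\cE'\subset\cE$ be the sheaf of sections vanishing at all $z_i$. It has degree $\deg\cE-p$.

In local coordinates $(s,u)$ centred at $z_i$, a section of $\cE'$ is $s\,a(s)+b(s)\cdot u$, and its differential at $z_i$ is $(a(0),b(0))$. So on a scroll the map $\partial_i$ is the evaluation
\[
H^0(\cE')\to\cE'|_{s_i}.
\]
Given nonzero $w_1,\dots,w_j\in W$ with $j\le p$, let $\cF\supset W\otimes\cO_C$ be the bundle of degree $j$ obtained by allowing a simple pole at $s_i$ in the direction $w_i$. Then
\begin{equation}\label{eq:seq}
0\to\cF^*\otimes\cE'\to W^*\otimes\cE'\to\bigoplus_{i\le j}\cE'|_{s_i}\to0
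\end{equation}
is exact. Thus the equations $\partial_i\phi(w_i)=0$, $i\le j$, define $\Hom(\cF,\cE')$. They are independent if $\Ext^1(\cF,\cE')=0$.

\subsection{Degeneration to an elliptic scroll}\label{sec:degen}
In this subsection $m\ge3$. Put
\[
D=(d-1)m^2+\binom{d-1}{2}m-2.
\]

\begin{proposition}\label{prop:degen}
We have $D\le N$, and the following objects exist.
\begin{enumerate}
\item An elliptic curve $C$ and a bundle $\cE=h_C^{\oplus a}\oplus\cE_2$ on $C$ of rank $e$ and degree $D$. Here $h_C$ is a line bundle of degree $m$, and all indecomposable summands of $\cE_2$ have slope $>m+1$. We have $a=3$ if $(m,d)=(3,3)$, and $a=1$ otherwise.
\item A smooth family $\cX\to\mathbb A^1$ with a line bundle and a $D$-dimensional space of sections. For $t\ne0$ the fibre is $X$, with the sections of $L$ vanishing at $N-D$ fixed general points. The fibre $\cX_0$ is a dense open subset of $\PP(\cE)$, with the sections $H^0(\cE)$.
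\end{enumerate}
\end{proposition}

Now assume $e<c\le me$ and put $p=D-c$. For $d\ge4$ we have
\[
D-2me=(d-3)m^2+\tfrac12m(d-2)(d-5)-2>0.
\]
For $d=3$ we have $D=2m^2+m-2$ and $p\ge m^2-2$. Also, $e\le5$ means $(m,d)\in\{(3,3),(4,3),(3,4)\}$. It follows that
\begin{equation}\label{eq:p}
p>e,\qquad 2p>c,\qquad p>c\ \text{ if } d\ge4,\qquad D=N\ \text{ if } e\le5.
\end{equation}

Since $r=p+(N-D)$, we can take the last $N-D$ points of $Z$ to be the fixed points, and let $x_1,\dots,x_p$ tend to general points $z_1,\dots,z_p\in\cX_0$ as $t\to0$. The resulting bundle $\cE'$ has rank $e$ and slope $\mu$. Call a bundle \emph{good} if it is a direct sum of pairwise non-isomorphic stable bundles of one slope.

\begin{lemma}\label{lem:good}
Let $e<c\le me$, with $c\le9$ if $(m,d)=(3,3)$.
\begin{enumerate}
\item The bundle $\cE'$ is good.
\item Let $n'\le r'\le p$. Suppose that $r'/n'<\mu$, or that $r'/n'=\mu$ and $\gcd(n',r')=1$. Then the bundle $\cF$ defined by $r'$ general vectors of $\CC^{n'}$ satisfies $\Ext^1(\cF,\cE')=0$, and $(n',r')$ is free.
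\end{enumerate}
If instead $(m,d,c)=(3,3,10)$, then $\cE'=h_C\oplus\cS$, with $\cS$ stable of rank $3$ and degree $7$.
\end{lemma}

In all these cases $h^0(\cE')=c$. Therefore, in suitable bases, \emph{the maps $\partial_i:H\to T_i^*$, $i\le p$, converge to the evaluations $H^0(\cE')\to\cE'|_{s_i}$}. The proofs are in \S\ref{sec:degenproof}.

\section{Main results}\label{sec:main}

\subsection{Identifiability of polynomial decompositions}
\begin{theorem}\label{thm:main}
Let $d\ge3$ and $n,r\ge1$. Recall that $N=\binom{m+d}{d}-1$ and $e=m+d-2$.
\begin{enumerate}
\item For $m\ge3$, the model \eqref{eq:model} is $r$-identifiable if and only if
\begin{equation}\label{eq:main}
r\le mn,\qquad r<\frac{nN}{n+e},\qquad r<N-e,\qquad (m,n,d,r)\ne(3,3,3,8).
\end{equation}
\item For $m=2$, it is $r$-identifiable if and only if
\[
r\le2n\qquad\text{and}\qquad r+d\,\lceil r/n\rceil\le N.
\]
\end{enumerate}
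\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccc|}\hline
$m\backslash n$&1&2&3&4&5&6&7&8\\\hline
2&2 (1)&3 (2)&3 (0)&4 (0)&5 (0)&6 (0)&6 (0)&6 (0)\\
3&3 (3)&6 (4)&7 (3)&9 (4)&10 (5)&11 (6)&12 (7)&12 (0)\\
4&4 (4)&8 (6)&12 (9)&15 (8)&16 (10)&18 (12)&19 (7)&20 (8)\\
5&5 (5)&10 (10)&15 (12)&20 (16)&24 (15)&27 (18)&29 (21)&31 (16)\\
6&6 (6)&12 (12)&18 (18)&24 (24)&30 (25)&36 (30)&41 (28)&44 (32)\\\hline
\end{tabular}
\caption{Case $d=3$: the largest $r$ satisfying the conditions of Theorem~\ref{thm:main}, with the value of \eqref{eq:CQU} in parentheses.}\label{tab}
\end{table}

\begin{corollary}
For $m\ge3$, the model is $mn$-identifiable if and only if $m(n+e)<N$.
\end{corollary}

The real points of a proper algebraic subset have measure zero. So, under the conditions of Theorem~\ref{thm:main}, the decomposition is also unique for almost all real parameters.

\subsection{The ranges of the proof}
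The first part of the theorem rests on four propositions. In all of them $m\ge3$.

\begin{proposition}\label{prop:mn}
If $r=mn$ and $\chi>0$, the model is $r$-identifiable.
\end{proposition}

\begin{proposition}\label{prop:count}
Let $e<c<me$, $\chi>0$ and $r>\max(n,c)$. For a general tuple and general $\phi\in K$, all the maps $\partial_i\phi:W\to T_i^*$ are onto. In particular, the model is $r$-identifiable.
\end{proposition}

\begin{proposition}\label{prop:small}
The model is $r$-identifiable if $d=3$ and $(m,n,r)$ is $(4,5,16)$, $(5,6,27)$, $(3,4,9)$ or $(4,4,15)$.
\end{proposition}

\begin{proposition}\label{prop:perfect}
If $r\le mn$, $c>e$ and $\chi=0$, then a general element of $W\otimes A$ has finitely many decompositions with $r$ terms, and at least two.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Basic results on generic uniqueness}\label{sec:basic}
\begin{proof}[Proof of Lemma~\ref{lem:crit}]
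In each case the constant data and $f$ determine the summands. In case 1 this is because the $x_i$ are independent. In case 2 it is because the $w_i\otimes v_i^k$ are independent for each $k$. In case 3 the $v_i^d$ are independent, so the top-degree part of $f$ determines the $[w_i]$, and we conclude as in case 2.

The fibre of $\Phi$ through $y$ lies locally in $G$, so $\Phi$ is generically finite. Consequently every decomposition of a general $f\in\sigma_r$ is a general tuple. It remains to recover the constant data from $\Pi$, which depends only on $f$.

In case 1, $\langle Z\rangle$ is the smallest subspace $A'\subset A$ with $\Pi\subset W\otimes A'$. In case 2, the span of the $w_i\otimes v_i^d$ is the projection $\Pi_d$ of $\Pi$ to $W\otimes S^dV$. In case 3, the span of the $v_i^d$ is the smallest $A'$ with $\Pi_d\subset W\otimes A'$. Now apply Lemma~\ref{lem:tri} to $X$, to the Segre--Veronese variety, or to the Veronese variety. Their codimensions are $N-e-1$, $nN_d-(m+n-1)\ge mn$ and $N_d-m$.

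Finally, along $G$ the $i$-th point of $X$ is a common zero of all the spaces $\phi(W)$, $\phi\in K$. Under \eqref{eq:span}, $x_i$ is an isolated common zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
1. Let $b_1,\dots,b_m$ be a basis of $V$. The affine tangent space of $X$ at $b_j^d$ is spanned by the $b_j^k$, $1\le k\le d$, and the $b_j^{d-1}b_i$, $i\neq j$. These $m$ spaces are independent because $d\ge3$. Hence the tangent spaces at $m$ general points are independent. Another $r-m$ general points are independent modulo their sum, since $m(e+1)+r-m\le N$.

2. After renumbering, choose $0\le r_l'\le r_l$ with $\sum r_l'=r$ and $r_1'<r_1$. Write $W=\bigoplus W_l$ with $\dim W_l=n_l$. Divide $Z$ into groups of sizes $r_l'$, and take the $w_i$ of the $l$-th group general in $W_l$. Then $K=\bigoplus K_l$ with $K_l\subset\Hom(W_l,H)$, and $\dim K=\chi$ by freeness.

Let $x_i$ be outside the first group. Since $(n_1,r_1'+1)$ is free, $\phi\mapsto\partial_i\phi(w)$ maps $K_1$ onto $T_i^*$ for general $w\in W_1$. So \eqref{eq:span} holds for this tuple and this index. It follows for general tuples by openness, and for all indices by symmetry.
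\end{proof}

\subsection{The elliptic degeneration}\label{sec:degenproof}
\begin{proof}[Proof of Proposition~\ref{prop:degen}]
The subvariety $X_1=\{\gamma_1=\dots=\gamma_{d-2}=0\}$ of $X$ is the blow-up of $\PP^m$ at a point $o$. On it $L=L_3\otimes h^{d-3}$, where the sections of $L_3$ are the cubics singular at $o$. Let $C\subset X_1$ be the strict transform of a general elliptic normal curve of degree $\nu=m+1$ through $o$. Then $h_C=h|_C$ has degree $m$, and $V^*=H^0(h_C)$. Moreover
\[
L_3|_C=\cO_C(3)(-2o),\qquad \cR:=\cN^*_{C/X_1}\otimes L_3=\cN^*_{C/\PP^m}(3)(-o).
\]
The normal bundle of an elliptic normal curve is semistable \cite{EL}, and its degree is $\nu^2$. So $\cR$ is semistable of degree $2\nu^2-7\nu+2$. Its slope is $2m-1-4/(m-1)$, which exceeds $m+1$ for $m\ge4$. For $m=3$ the curve is an intersection of two quadrics, so $\cR=h_C^{\oplus2}$.

A neighbourhood of $X_1$ in $X$ is a vector bundle over $X_1$, so the conormal sequence of $C\subset X_1\subset X$ splits. Define
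\[
\cE=L|_C\oplus(\cN^*_{C/X}\otimes L)=L|_C\oplus(\cR\otimes h_C^{d-3})\oplus\bigoplus_{k=1}^{d-2}h_C^k.
\]
As $\deg L|_C=dm+1$, this bundle has the properties in part 1, and $h^0(\cE)=D$.

We claim that the two maps
\begin{equation}\label{eq:onto}
H^0(L)\to H^0(L|_C),\qquad H^0(\mathcal I_C\otimes L)\to H^0(\cN^*_{C/X}\otimes L)
\end{equation}
are onto. Consider first their analogues for $(X_1,L_3)$. Elliptic normal curves specialize to the cycle of $\nu$ coordinate lines. The cubics singular along this cycle are spanned by the products of three distinct, pairwise non-adjacent variables. There are $\nu(\nu-4)(\nu-5)/6$ such products, and by semicontinuity this bounds the dimension of the space of cubics singular along $C$. So the ranks of the two maps add up to at least
\[
\binom{\nu+2}{3}-\nu-\frac{\nu(\nu-4)(\nu-5)}6=2\nu^2-4\nu=h^0(L_3|_C)+h^0(\cR),
\]
and both are onto.

To pass from $L_3$ to $L|_{X_1}$, multiply $d-3$ times by $V^*$. By the Castelnuovo--Mumford lemma, $H^0(\cG)\otimes H^0(h_C)\to H^0(\cG\otimes h_C)$ is onto when $H^1(\cG\otimes h_C^{-1})=0$. By projective normality it is also onto for $\cG=h_C$. These two cases cover all the bundles that occur. Finally, for $k\le d-2$ the sections $\gamma_kF_k$ map onto the summand $H^0(h_C^k)$. This proves the claim.

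By the claim, the sections singular along $C$ form a space of dimension $N-D$. The sections vanishing at $N-D$ general points form a complement $B$ to it. Write $B=B_0\oplus B_1$, where $B_1$ consists of the sections in $B$ vanishing on $C$. The maps \eqref{eq:onto} identify $B_0\oplus B_1$ with $H^0(\cE)$.

Let $\cX$ be the deformation to the normal bundle of $C$, that is, the blow-up of $X\times\mathbb A^1$ along $C\times\{0\}$ with the strict transform of $X\times\{0\}$ removed. For $F\in B_0$ and $F'\in B_1$, the section $F+t^{-1}F'$ of the pull-back of $L$ is regular on $\cX$. On $\cX_0=\cN_{C/X}\subset\PP(\cE)$ it restricts to $F|_C+dF'$. These sections give part 2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
1. By (E4) and (E5), it suffices to embed one good bundle $\cE_0$ of rank $e$ and degree $c$ in $\cE$ as a subsheaf. If $\mu=m$, choose $\cE_0$ with $h_C$ as a summand. If $\mu<m$, take any good $\cE_0$; then $\cE_0^*\otimes h_C$ has degree $me-c\ge a$, and (E3) applies. In both cases there is a map $\cE_0\to h_C^{\oplus a}$ of generic rank $a$. The bundle $\cE_0^*\otimes\cE_2$ is globally generated by (E2). So a general map $\cE_0\to\cE_2$ completes the first map to an injection.

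2. The bundle $\cF$ is good by (E5). If $r'/n'<\mu$, the vanishing follows from (E2). In the other case $\cF$ is stable, and by Serre duality we must show that it is not a summand of $\cE'$. Suppose that it is.

If $r'<p$, symmetry shows that $\cO_C(\sum_{i\in I}s_i)$ is the determinant of a stable summand of $\cE'$ for every $r'$-subset $I$ of $\{1,\dots,p\}$. This gives at least $p>e$ distinct summands, which is impossible. If $r'=p$, then $p$ divides $c$ and $2p>c$, so $p=c$ and $\cF\simeq\cE'$. Hence $\det\cE\simeq\cO_C(2\sum s_i)$, which is false for general $s_i$.

Freeness follows from \eqref{eq:seq}, since surjectivity is an open condition.

Finally, let $(m,d,c)=(3,3,10)$, so that $p=9$. For $\cS$ stable of rank $3$ and degree $7$, the bundle $\cS^*\otimes h_C$ has degree $2$. As in part 1, $\cS$ embeds in $h_C^{\oplus2}\oplus\cE_2$, and so $h_C\oplus\cS$ embeds in $\cE$. By (E5) and semicontinuity, every quotient bundle of $\cE'$ has slope at least $7/3$. Also $h_C\subset\cE'$, because $\hom(h_C,\cE)=10>p$. It follows that $\cE'/h_C$ is a stable bundle of rank $3$ and degree $7$. The extension splits by (E2).
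\end{proof}

\subsection{The case $r=mn$}
\begin{proof}[Proof of Proposition~\ref{prop:mn}]
Discard the linear terms. Let $X'$, $Y'$ and $K'\subset K$ be the analogues of $X$, $Y$ and $K$ for the degrees $2,\dots,d$. Divide $Z$ into $n$ groups of $m$ points, and specialize the $w_i$ of the $l$-th group to the $l$-th basis vector of $W$. Let $\omega_l$ be the coordinates on $W$.

Let $U_l$ be the space of sections on $X'$ singular at the $l$-th group, and let $U_l'\subset U_l$ consist of those vanishing at the other $r-m$ points. As in Lemma~\ref{lem:blocks}, $\dim U_l'=c-me=\chi/n\ge1$. So $K'=\bigoplus\omega_lU_l'$ has the smallest possible dimension, which is again $\chi$.

A general hyperplane section of an irreducible nondegenerate variety spans its hyperplane. Apply this to the image of $X'$ under $U_l$, noting that $r-m<\dim U_l$. It shows that, as the other points vary, a general $F\in U_l'$ is a general member of $U_l$. It also shows that, for $x_i$ outside the $l$-th group, $(F,x_i)$ is general among the pairs with $F\in U_l$, $F(x_i)=0$ and $x_i$ not a base point of $U_l$.

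We now exhibit members of $U_1$. Choose coordinates $u_1,\dots,u_m$ on $V$ in which the $v_i$ of the first group are the coordinate points. Let $\lambda_2,\dots,\lambda_{d-1}$ be general linear forms in $u_2,\dots,u_m$. The quadratic form $Q=\sum_{2\le i<j\le m}u_iu_j$ is nondegenerate, as $m\ge3$. Put
\[
F=\sum_{k=2}^{d-1}\gamma_ku_1^{k-1}\lambda_k+\gamma_d\big(F^0+\tau u_1^{d-2}Q\big),\qquad\tau\in\CC,
\]
where $F^0$ is the combination of the monomials $u_j^{d-1}u_i$, $i\ne j$, that makes $F$ singular at the $m$ points. In the chart $u_1=\gamma_d=1$, the quadratic part of $F$ at $x_1$ is
\begin{equation}\label{eq:hess}
\sum_{k=2}^{d-1}(\gamma_k-\gamma_{k,1})\lambda_k+Q^0(u)+\tau Q(u),
\end{equation}
with $Q^0$ independent of $\tau$.

The sections $F$ and $\gamma_du_1^{d-2}Q$ of $U_1$ are independent on a general fibre of $X'\to\PP V$, and the same construction works for every $U_l$. Hence, for $l\ne1$, a general member of $U_l'$ does not vanish on the whole fibre through $x_1$. In particular its differential at $x_1$ is nonzero.

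Suppose $d\le m+1$. Then the $\lambda_k$ are independent and $Q$ is nondegenerate on their common kernel, so \eqref{eq:hess} is nondegenerate for general $\tau$. Take a tangent vector to $Y'$ at the first point that lies in the kernel of the Hessians of all members of $K'$. The members of $\omega_1U_1'$ force its $X'$-component to vanish. The members of $\omega_lU_l'$, $l\ne1$, force its $\omega_l$-component to vanish. So the common kernel is zero.

Suppose $d>m+1$. Then the $\lambda_k$ span the cotangent space of $\PP V$ at $v_1$. Write $\phi\in K'$ as $\sum\gamma_k\phi_k(w,v)$. For $l\ne1$, some member of $\omega_lU_l'$ has a component $\phi_k$ whose differential at $(w_1,v_1)$ is a nonzero multiple of $d\omega_l$. So the differentials of all the $\phi_k$, $\phi\in K'$, span the cotangent space of $\PP W\times\PP V$ at this point.

Both conclusions are open conditions, so they hold for a general tuple and every index. Along $G$, each $\phi\in K'$ stays singular at the moving points of $Y'$; in particular all $\phi_k$ vanish there. In either case $([w_i],[v_i])$ is therefore constant, and Lemma~\ref{lem:crit} applies.
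\end{proof}

\subsection{The main range}\label{sec:count}
\begin{proof}[Proof of Proposition~\ref{prop:count}]
The hypotheses give $r<n\mu<mn$ and $n>e$. The triples $(Z,w,\phi)$ with $(Z,w)$ general and $\phi\in K$ form an irreducible variety. We restrict to the dense open subset on which the ranks of the $\partial_i\phi$ and the dimension $\kappa$ of
\[
M_\phi=\{F\in H:\ \partial_iF\in\partial_i\phi(W)\text{ for all }i\}\supset\phi(W)
\]
take their generic values. By symmetry the ranks have a common value $\rho$. Assume that $\rho<e$. We will bound the dimension of a cone of degenerate maps from below, and then contradict this bound on the elliptic scroll.

\emph{Step 1: lower bounds.} Fix general $Z$ and general $w_1,\dots,w_j$. Let $\mathcal D_j$ be the set of the $\phi$ that occur as the other $w_i$ vary. For a given $\phi$, each of these $w_i$ lies in a subspace of dimension $n-\rho$. Since $\chi=e(n\mu-r)>\rho(n\mu-r)$, we get
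\begin{equation}\label{eq:lower}
\dim\mathcal D_j\ge\chi+(r-j)\rho>\rho(n\mu-j).
\end{equation}
Fix a general $\rho$-dimensional subspace $W'\subset W$. For general $\phi\in\mathcal D_0$, the restriction $\phi|_{W'}$ determines all $\partial_i\phi(W)$, and hence $M_\phi$. So $\dim\mathcal D_0\le\rho c+(n-\rho)\kappa$. Together with \eqref{eq:lower} this gives
\begin{equation}\label{eq:kappa}
\kappa>\frac{\mu\rho(n-e)}{n-\rho}\ge\frac{\mu\rho}{e+1-\rho}.
\end{equation}

Now let $j=\min(n,p)$. Using $GL(W)$, take $w_1,\dots,w_j$ to be basis vectors. Consider the closed cone of all $\phi\in\Hom(W,H)$ such that
\begin{itemize}
\item $\partial_i\phi(w_i)=0$ for $i\le j$;
\item $\phi(W)$ lies in a $\kappa$-dimensional subspace $M\subset H$ with $\rk\partial_i|_M\le\rho$ for $i\le p$.
\end{itemize}
This cone contains $\mathcal D_j$. Its dimension is an upper semicontinuous function of the matrices $\partial_1,\dots,\partial_p$. By \S\ref{sec:degen}, the cone $\mathcal C$ defined in the same way by the evaluations $H^0(\cE')\to\cE'|_{s_i}$ satisfies
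\begin{equation}\label{eq:cone}
\dim\mathcal C>\rho(n\mu-j).
\end{equation}
Here $\cE'$ is good; for $(m,d)=(3,3)$ note that $c<r$ gives $c\le9$. Moreover $\mathcal C\subset\Hom(\cF,\cE')$, where
\[
\cF=\cO_C(s_1)\oplus\dots\oplus\cO_C(s_j)\oplus\cO_C^{\oplus(n-j)}.
\]

\emph{Step 2: every map in $\mathcal C$ has generic rank at most $\rho$.} Let $\cG\subset\cE'$ be the subsheaf generated by a space $M$ as above, and suppose that its rank $\rho'$ exceeds $\rho$. At each of $s_1,\dots,s_p$, it has colength at least $\rho'-\rho$ in its saturation. Semistability of $\cE'$ and (E3) give
\[
0\le\deg\cG\le\mu\rho'-p(\rho'-\rho),\qquad \kappa\le\deg\cG+\rho'.
\]
In particular $p\le c$. If $D=N$ then $p=r>c$. So \eqref{eq:p} forces $d=3$, $m\ge5$ and $\rho'=\rho+1$. In this case
\[
e=m+1,\qquad p\ge m^2-1,\qquad c-p\le m,\qquad \tfrac{53}{12}\le\tfrac{D}{2e}\le\mu<m.
\]
From $\mu\rho'\ge p$ we get $\rho'\in\{m,m+1\}$. If $\rho'=m$, then $\deg\cG=0$ and $\kappa\le m$, whereas \eqref{eq:kappa} gives $\kappa>\mu(m-1)/3>m$. If $\rho'=m+1$, then $\kappa\le2m+1$, whereas \eqref{eq:kappa} gives $\kappa>53m/24>2m+1$. Both cases are impossible.

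\emph{Step 3: maps with indecomposable image.} We claim that the maps $\cF\to\cE'$ whose image $\cG$ is indecomposable of rank $b$ form a set of dimension at most $b(n\mu-j)$. The degree $\delta$ of $\cG$ satisfies $0\le\delta\le\mu b$, so we may fix it.

Suppose $\delta>b$. Then $\hom(\cF,\cG)=n\delta-jb$. If $\delta=\mu b$, then $\cG$ is one of the finitely many stable summands of $\cE'$, and the claim follows. If $\delta<\mu b$, then $\hom(\cG,\cE')=bc-e\delta$. The bundle $\cG$ depends on one parameter, and its scalar automorphisms remove one parameter from the factorization. As $n>e$, the dimension is at most
\[
(n-e)\delta+bc-jb\le b(n\mu-j).
\]

Suppose $\delta\le b$ and that some map $\cO_C(s_i)\to\cG$ with $i\le j$ is nonzero. By (E1), $\cG$ is an iterated self-extension of $\cO_C(s_i)$. Consider the surjection $\cF\to\cG\to\cO_C(s_i)$. Its components on the other summands of $\cF$ vanish at $s_i$. So its component on $\cO_C(s_i)$ is an isomorphism, and indecomposability gives $\cG=\cO_C(s_i)$. The dimension is at most
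\[
(n-j+1)+(c-e)-1\le n\mu-j,
\]
because $(n-e)(\mu-1)\ge0$.

In the remaining case $\delta\le b$, $j<n$, and $\cG$ is globally generated. So $\cG=\cO_C$ by (E3). The dimension is at most $n-j+c-1$, and we need
\begin{equation}\label{eq:triv}
n(\mu-1)\ge c-1.
\end{equation}
Here $p=j<n<r$, so $D<N$ and $e\ge6$. If $c\ge2e$, then $p\ge2e$, because $p>c$ for $d\ge4$ and $p\ge m^2-1$ for $d=3$. Thus $n(\mu-1)\ge2e\cdot\mu/2=c$. If $c=e+q$ with $1\le q\le e$, then convexity in $q$ gives
\[
c+\frac{c(c-1)}q=\frac{e(e-1)}q+3e-1+2q\le(e+1)^2\le\binom{e+2}3-1\le N.
\]
So $rq\ge c(c-1)$, and $n(\mu-1)>rq/c\ge c-1$. This proves \eqref{eq:triv} and the claim.

\emph{Step 4: conclusion.} Split the image of $\phi\in\mathcal C$ into indecomposable summands. This writes $\phi$ as a sum of maps as in Step 3, whose ranks add up to at most $\rho$ by Step 2. Hence $\dim\mathcal C\le\rho(n\mu-j)$, contradicting \eqref{eq:cone}. Therefore $\rho=e$, and Lemma~\ref{lem:crit} applies.
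\end{proof}

\subsection{Four cubic cases}
\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $(m,n,r)=(4,5,16)$ we have $\mu=18/5$ and $p=16$, so $(2,7)$ and $(3,10)$ are free by Lemma~\ref{lem:good}. For $(5,6,27)$ we have $\mu=14/3$ and $p=25$, so $(3,14)$ is free, and we use it twice. In both cases Lemmas~\ref{lem:blocks} and~\ref{lem:crit} apply.

\emph{The case $(3,4,9)$.} Here $p=r$, $\cE'=h_C\oplus\cS$, and the bundle $\cF$ defined by all the $w_i$ is stable of slope $9/4$. So $\Ext^1(\cF,\cE')=0$, and $K$ specializes to $\Hom(\cF,h_C)\oplus\Hom(\cF,\cS)$. Both summands are nonzero.

The image of a nonzero map $\cF\to\cS$ has slope in $[9/4,7/3]$, hence rank $3$. So the induced map $W\to\cS|_s$ is onto for all but at most $7$ points $s$. Likewise, a nonzero map $\cF\to h_C$ induces a surjection $W\to h_C|_s$ for all but at most $3$ points. Each surjectivity therefore holds at some $s_i$, and by symmetry at all $s_i$. Thus \eqref{eq:span} holds in the limit, and hence for general tuples.

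\emph{The case $(4,4,15)$.} Again $p=r$. The bundles $\cF$ and $\cE'$ are stable of slopes $15/4$ and $19/5$. So $K$ is spanned by one element $\phi$, both in general and in the limit. We first show that $\rk\partial_i\phi=3$, and that the common zero locus $\Delta$ of $\phi(W)$ has dimension $1$ at $x_i$. The rank is at most $3$ and the dimension is at least $1$, so by semicontinuity it suffices to check both statements in the limit.

The only fraction in $[15/4,19/5]$ with denominator at most $4$ is $15/4$. Hence $\phi$ embeds $\cF$ as a subbundle of $\cE'$. So $W\to\cE'|_s$ has rank $3$ at the $s_i$ and rank $4$ elsewhere. Suppose that $W\to\cE|_{s_i}$ has rank at most $2$ for one, and hence every, $i$. Then the saturation of $W\otimes\cO_C$ in $\cE$ has degree at least $30$. The quotient line bundle has degree at most $4$, so it receives no nonzero map from $\cE_2$. The saturation is therefore $\cE_2$, which has degree $30$, and $\det\cE_2\simeq\cO_C(2\sum s_i)$. This is false for general $s_i$. So in the limit $\Delta$ has a line over each $s_i$ and one point over every other $s$, as required.

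We return to $X$. Since $15\le N_3-4$, by Lemma~\ref{lem:crit} it suffices to show that the $[v_i]$ are constant along $G$. Suppose not; by symmetry none of them is constant. Let $\Gamma_i\subset Y$ be the Zariski closure of the $i$-th projection of $G$, and let $\overline\Gamma_i$ be its image in $X$. At a point $(w,x)\in\Gamma_i$ we have $x\in\Delta$, and $\phi(w)$ is singular at $x$. Near $x_i$ this determines $[w]$. So $\overline\Gamma_i$ is a curve and a component of $\Delta$, and $\Gamma_i$ is determined by it and birational to it.

Intersect $\Delta$ with a general divisor of $|h|$. Each $\overline\Gamma_i$ contributes an isolated point, of multiplicity at least $2$ because the four equations of $\Delta$ have dependent differentials there. Since $L$ and $h$ are globally generated, the isolated points have total multiplicity at most
\[
h\cdot L^4=\sum_{1\le k\le l\le3}kl=25<30.
\]
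So two of the curves coincide. By symmetry all $\Gamma_i$ equal one irreducible curve $\Gamma$. Its cone lies in $\Pi$, and $\dim\Pi\le\dim G\le30$.

Let $U_1$ and $U_2$ be the restrictions to $\Gamma$ of $W^*\otimes V^*$ and of
\[
H^0(L\otimes h^{-1})=\CC\gamma_1\oplus\gamma_2V^*\oplus\gamma_3S^2V^*.
\]
As $\Gamma$ passes through $15$ general points, $\dim U_1\ge15$ and $\dim U_2=15$. On the other hand $\dim U_1U_2\le\dim\Pi\le30$. The system $H^0(L\otimes h^{-1})$ embeds the open set $\gamma_3\ne0$ of $X$. So $U_2$ maps $\Gamma$ birationally onto a nondegenerate curve in $\PP^{14}$, of some degree $\theta$.

Let $\Theta$ be the hyperplane section of this curve cut by a general $F\in U_2$. By uniform position \cite[Ch.~III]{ACGH}, any $14$ points of $\Theta$ impose independent conditions on $U_2$, and any $3$ impose independent conditions on $U_1$. If $\theta\ge16$, products of sections show that $16$ points of $\Theta$ impose independent conditions on $U_1U_2$. Since $FU_1$ vanishes on $\Theta$, this gives $\dim U_1U_2\ge31$, which is false.

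So $\theta\le15$, and $\Gamma$ has geometric genus at most $1$ by Castelnuovo's bound. Since $U_2$ contains $\gamma_3S^2V^*$, we have $2\,h\cdot\Gamma\le\theta$, that is, $h\cdot\Gamma\le7$. The images of maps of degree $\delta\le7$ from curves of genus at most $1$ to $\PP^3$ depend on at most $4\delta\le28$ parameters. Passing through the $15$ general points $[v_i]$ requires $30$. This contradiction finishes the proof.
\end{proof}

\subsection{The case of equality}\label{sec:perfect}
\begin{proof}[Proof of Proposition~\ref{prop:perfect}]
Here $\mu=r/n\le m$. Put $g=\gcd(c,e)$ and $(n_0,r_0)=(e/g,c/g)$. Then $(n,r)$ is a multiple of $(n_0,r_0)$, and $r_0>1$ divides $N=r+c$. This excludes $(m,d)=(3,3)$, where $N=19$.

\emph{Step 1: $r_0\le p$.} By \eqref{eq:p} we may assume $g=1$ and $d=3$. Then $c$ is a proper divisor of $N$, and we need $2c\le D$. This is clear for $m=4$, where $N=D$, and for $m=5$, where $N=55$ and $D=53$. Let $m\ge6$ and suppose $2c>D$. Then $c=m^2+q$ with $(m-1)/2\le q\le m-1$. The number
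\[
6N-(m+6)c=11m-(m+6)q
\]
is divisible by $c$ and has absolute value at most $m^2<c$, so it is zero. Thus $6$ divides $m$, and $q=11m/(m+6)<11$. Hence $m\in\{6,12,18\}$, and for none of these is $q$ an integer.

By Lemma~\ref{lem:good}, the pair $(n_0,r_0)$ is free. Split $W$ into blocks $W_l$ of dimension $n_0$ and the indices into groups of size $r_0$, and take the $w_i$ of the $l$-th group in $W_l$. For a general tuple of this form $K=0$, so $d\Phi$ is bijective. Thus $\Phi$ is dominant and generically finite. We call a point of a map \emph{regular} if the differential there is bijective.

\emph{Step 2: two decompositions in one block.} Let $I=\{1,\dots,r_0\}$ be the first group. On $\cX_0$, fix general points $z_{r_0+1},\dots,z_p$, and let $B\subset H^0(\cE)$ be the space of sections vanishing at them. Let $\mathcal Y$ be the total space of $W_1\otimes\cO(-1)$ over $\cX_0$. Summation gives a map
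\[
\operatorname{Sym}^{r_0}\mathcal Y\to W_1\otimes B^*
\]
between varieties of the same dimension $r_0(n_0+e)=n_0(c+r_0)$. The cokernel of its differential at a general point is dual to $\Hom(\cF,\cE')$. This space is zero by Lemma~\ref{lem:good} and Riemann--Roch, so the map is dominant. It is not birational: its source maps onto the elliptic curve $C$ by $\sum s_i$, and is therefore not rational. So there are two regular tuples with the same sum that are not permutations of each other.

By the implicit function theorem, this persists for small $t\ne0$, and then under small motions of the points $x_i$, $i\notin I$. We may therefore take the $y_i$, $i\notin I$, general in their blocks. We obtain two tuples $y_I$ and $y_I'$ in $\hY\cap(W_1\otimes A)$, not permutations of each other, with
\begin{equation}\label{eq:cong}
\sum_{i\in I}y_i\equiv\sum_{i\in I}y_i'\quad\bmod\ W_1\otimes\langle x_i:i\notin I\rangle.
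\end{equation}
Moving the common class slightly makes each of the two tuples general in its block. Then, by Step 1, each becomes a regular point of $\Phi$ when completed by the $y_i$, $i\notin I$.

\emph{Step 3: rescaling.} For $i\notin I$ choose a local parametrization $y_i(\tau_i)=y_i+\tau_i+O(|\tau_i|^2)$ of $\hY$, with $\tau_i\in T_{y_i}\hY$. For $\eta\in\hY^{\,I}$ put
\[
\Phi_\varepsilon(\eta,\tau)=\sum_{i\in I}\eta_i+\sum_{i\notin I}\frac{y_i(\varepsilon\tau_i)-y_i}{\varepsilon},\qquad\Phi_0(\eta,\tau)=\sum_{i\in I}\eta_i+\sum_{i\notin I}\tau_i.
\]
Since $T_{y_i}\hY\supset W\otimes x_i$, \eqref{eq:cong} gives $\Phi_0(y_I,0)=\Phi_0(y_I',\tau')$ for some $\tau'$. Both points are regular for $\Phi_0$. So for small $\varepsilon\ne0$ they deform to regular points of $\Phi_\varepsilon$ with equal images.

The corresponding tuples $(\varepsilon\eta_i,\,y_i(\varepsilon\tau_i))$ are regular points of $\Phi$ with equal sums. They are not permutations of each other, since their summands of order $\varepsilon$ differ. Hence all points of a nonempty Euclidean open subset of $W\otimes A$ have at least two decompositions, and so does a general point.
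\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Sufficiency for $m\ge3$]
We may take $r$ to be the largest integer satisfying \eqref{eq:main}. Then $r\ge m$, because $N-m>me$.

If $r=mn$, use Proposition~\ref{prop:mn}. If $r<mn$ and $c\ge me$, use Lemma~\ref{lem:blocks} with $n$ copies of $(1,m)$, and then Lemma~\ref{lem:crit}.

If $r\le n$, then $f\in W\otimes A$ is a matrix of rank $r$. So the points of $X$ in any decomposition with at most $r$ terms form a basis of $\langle Z\rangle$. By Lemma~\ref{lem:tri} they are the $x_i$, and the summands are determined.

If $c<me$ and $r>\max(n,c)$, use Proposition~\ref{prop:count}.

There remains the case $r\le c<me$, in which $N\le2me-2$. For $d\ge4$ this is impossible, since $N\ge D>2me$. For $d=3$ we have $N-2me=m(m^2-6m-1)/6$, so $m\le5$. The possible values are $r\in\{8,9\}$ for $m=3$, $r\in\{15,16,17\}$ for $m=4$, and $r\in\{26,27\}$ for $m=5$. The maximal $r$ is nondecreasing in $n$, and Table~\ref{tab} shows that it takes one of these values only in the four cases of Proposition~\ref{prop:small}.
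\end{proof}

\begin{proof}[Necessity for $m\ge3$]
Examples~\ref{ex:count} and~\ref{ex:linear} give $\chi\ge0$ and $r\le mn$.

To obtain $r<N-e$, it suffices to exclude $r=N-e=\codim X+1$. A smooth variety of minimal degree, of Picard rank $2$ and dimension $e\ge4$, is a scroll over $\PP^1$ \cite{EH}. It is thus covered by linear spaces of dimension $e-1$. But a Veronese variety of degree $d$ contains no line. So, projecting to $\PP S^dV$, we see that a linear subspace of $X$ through a general point lies in a fibre of $X\to\PP V$. These fibres have dimension $d-1<e-1$. Hence $\deg X>r$, and $\langle Z\rangle$ contains another point of $X$. Exchanging this point for a suitable $x_i$ gives a second basis of $\langle Z\rangle$, and so a second decomposition of $f$.

Proposition~\ref{prop:perfect} now excludes $\chi=0$.

Finally, let $(m,n,d,r)=(3,3,3,8)$, so that $\chi=1$. There is a nonzero bilinear form $\beta\in W^*\otimes V^*$ vanishing at the eight pairs $(w_i,v_i)$. As $h^0(L\otimes h^{-1})=10$, two independent sections $F,F'$ of this bundle vanish on $Z$. The products $\beta F$ and $\beta F'$ are singular at every $y_i$. So $\dim K\ge2>\chi$, and $\Phi$ is not generically finite.
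\end{proof}

\begin{proof}[The case $m=2$]
Now $e=d$, and $X=\PP(\cE)$ over $\PP^1$, where $\cE=\bigoplus_{k=1}^d\cO(k)$ has degree $N-d$. Put $q=\lceil r/n\rceil$.

Suppose that the model is $r$-identifiable. Then $r\le2n$ and $\dim K=\chi$. Apply \S\ref{sec:dict} with $j=p=r$. We get $K=\Hom(\cF,\cE')$, and $\chi$ is the Euler characteristic of $\cF^*\otimes\cE'$. So $\Ext^1(\cF,\cE')=0$. Since $\cF$ has a line summand of degree at least $q$, all line summands of $\cE'$ have degree at least $q-1$. Hence $N-d-r\ge d(q-1)$, that is, $r+dq\le N$.

Conversely, let $q\le2$ and $r+dq\le N$. If $q=1$, then $r\le\deg X=\codim X+1$. By Lemma~\ref{lem:tri}, $\langle Z\rangle$ meets $X$ only in $Z$, and the matrix argument used above for $r\le n$ applies.

If $q=2$, embed $A$ in $V\otimes A^-$, where $A^-=\bigoplus_{k=0}^{d-1}S^kV$, by $v^k\mapsto v\otimes v^{k-1}$. This amounts to passing to the Jacobian of $f$, as in \cite{DIS}. Then $f$ becomes $\sum(w_i\otimes v_i)\otimes x_i^-$, where the $x_i^-$ are general points of the rational normal scroll $X^-\subset\PP A^-$ of type $(0,1,\dots,d-1)$. We have $r\le2n$ and $r\le N-2d=\deg X^-=\codim X^-+1$. So this matrix has rank $r$, and the span of the $x_i^-$ contains no other point of $X^-$. The same argument shows that the summands are unique.
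\end{proof}

\appendix
\section{Vector bundles on elliptic curves}
Let $C$ be a complex elliptic curve. The slope of a bundle is its degree divided by its rank. Statements (E1), (E2) and (E4) are standard; see \cite{At,Tu}.

\begin{itemize}
\item[(E1)] Indecomposable bundles are semistable, and they are stable exactly when rank and degree are coprime. Those of a given rank and degree are the twists of any one of them by $\operatorname{Pic}^0C$. Those of integer slope are iterated self-extensions of a line bundle.

\item[(E2)] Tensor products of semistable bundles are semistable. A semistable bundle of positive degree has $h^1=0$ and $h^0=\deg$. It is globally generated if its slope exceeds $1$.

\item[(E3)] Consequently, a globally generated indecomposable bundle is $\cO_C$ or has slope $>1$, and every globally generated bundle has $h^0\le\deg+\rk$. The sections of a semistable bundle of rank $b$ and degree $\delta>0$ generate a subsheaf of rank $\min(b,\delta)$. Indeed, for $\delta\le b$ this subsheaf has no summand of slope $>1$, so it is trivial.

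\item[(E4)] The moduli space of semistable bundles of rank $b$ and degree $\delta$ is $\operatorname{Sym}^gC$, where $g=\gcd(b,\delta)$; the $g$ points record the stable factors. Non-isomorphic stable bundles of equal slope have no nontrivial extensions. So the good bundles are the semistable ones whose $g$ points are distinct. They exist for all $b$ and $\delta$, and goodness is open in families.

\item[(E5)] The subsheaves of colength $p$ of a bundle $\cE$ form an irreducible variety, since they are parametrized surjectively by an iterated projective bundle. The general one is defined by $p$ general points of $\PP(\cE)$. By (E3), a good bundle of rank $n$ and degree $j\ge n$ contains $\cO_C^{\oplus n}$. Dualizing and using (E4), we see that the bundle $\cF$ of \S\ref{sec:dict} is good for $j\ge n$ and general $(s_i,w_i)$.
\end{itemize}

\end{document}
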